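\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[The Bartolucci--Malchiodi inequality via angular averages]
{The Bartolucci--Malchiodi inequality via angular averages, with applications to singular Liouville equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the improved Moser--Trudinger inequality of Bartolucci and Malchiodi, and of their existence theorems for singular Liouville equations on planar domains and on the sphere. A function is split into its angular average around the singularity and a remainder. The weight of the singularity controls the first term, and a count of the discs of large energy controls the second. Existence then follows from a linking argument on a convex set, which treats all domains and any number of singular points at once.
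\end{abstract}

\maketitle

\section{Introduction}\label{s:in}

\noindent Let $(\Sigma,g)$ be a closed surface of area $|\Sigma|$. We are interested in the equation
\begin{equation}\label{eq:main}
-\Delta_g u=\rho\left(\frac{h\,e^{2u}}{\int_\Sigma h\,e^{2u}dV_g}-a\right)
-2\pi\sum_{j=1}^m\alpha_j\left(\delta_{p_j}-\frac1{|\Sigma|}\right),
\qquad \int_\Sigma a\,dV_g=1,
\end{equation}
and in its counterpart on a smooth bounded domain $\Omega\subset\R^2$,
\begin{equation}\label{eq:dir}
-\Delta u=\rho\,\frac{\tilde h\,e^{2u}}{\int_\Omega\tilde h\,e^{2u}dx}\ \hbox{ in }\Omega,
\qquad u=0\ \hbox{ on }\pa\Omega,
\qquad \tilde h=h\,e^{-4\pi\sum_j\alpha_jG_{p_j}}.
\end{equation}
The numbers $\rho,\alpha_j$ are positive, the $p_j$ are distinct interior points, $a$ is smooth, and $h$ is smooth and positive on $\Sigma$ or $\overline\Omega$. By $G_p$ we denote the Green's function of $-\Delta$, with zero mean on $\Sigma$ and zero boundary values on $\Omega$. These problems describe vortices in Electroweak and Chern--Simons models, as well as metrics with conical points; see \cite{bt}, \cite{tro}.

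If $-\Delta_g\psi=\rho(|\Sigma|^{-1}-a)$, then subtracting $\psi-2\pi\sum_j\alpha_jG_{p_j}$ from the unknown turns \eqref{eq:main} into
\begin{equation}\label{eq:reg}
-\Delta_gu=\rho\left(\frac{\tilde h\,e^{2u}}{\int_\Sigma\tilde h\,e^{2u}dV_g}-\frac1{|\Sigma|}\right),
\qquad \tilde h=h\,e^{2\psi-4\pi\sum_j\alpha_jG_{p_j}}.
\end{equation}
From now on $\tilde h$ is a fixed function, also when $\rho$ is varied. In both problems it is continuous, positive away from the $p_j$, and comparable to $d(\cdot,p_j)^{2\alpha_j}$ near $p_j$.\footnote{This is the normalization used throughout \cite{bm}, although the factor $4\pi$ in the exponent is printed there as $2\pi$.}

We order the weights so that $\alpha_1\geq\alpha_2\geq\dots\geq\alpha_m$, and treat two cases together:
\begin{itemize}
\item[(D)] $M=\Omega$, \ $m\geq1$, \ $\alpha:=\alpha_1$, \ $X=H^1_0(\Omega)$;
\item[(S)] $M=\Sigma$ is a topological sphere, \ $m\geq2$, \ $\alpha:=\alpha_2$, \ $X=\{u\in H^1(\Sigma):\int_\Sigma u\,dV_g=0\}$.
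\end{itemize}
Critical points in $X$ of
$$
I_\rho(u)=\|u\|^2-\rho L(u),\qquad\hbox{where}\quad
\|u\|^2=\int_M|\n u|^2dV,\quad L(u)=\log\int_M\tilde h\,e^{2u}dV,
$$
solve \eqref{eq:dir} or \eqref{eq:reg}. The Moser--Trudinger inequality makes $I_\rho$ coercive for $\rho<4\pi$. For $\rho>4\pi$ it is unbounded below, and min-max methods require a better inequality on a suitable subset of $X$. Such subsets are usually described through the probability measure
$$
\nu_u=e^{-L(u)}\,\tilde h\,e^{2u}dV .
$$

Two kinds of improvement are classical. The constant $\frac1{4\pi}$ can be divided by almost $1+k$ if $\nu_u$ charges $k+1$ separated regions (Aubin \cite{aubin}, Chen and Li \cite{cl}, Djadli and Malchiodi \cite{dm}). It can be divided by $1+\alpha$ for radial functions on a disc centred at the singularity (Dolbeault, Esteban and Tarantello \cite{det}). For $\alpha\leq1$, Malchiodi and Ruiz \cite{mr} replaced radial symmetry by a two-dimensional constraint. Bartolucci and Malchiodi \cite{bm} then found an inequality which combines the two effects for every $\alpha>0$.

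To state it, we fix a conformal coordinate $z=e^{t+i\theta}$. In case (D) we take $z=x-p_1$ and $P=\{p_1\}$. In case (S) we take a conformal diffeomorphism $z:\Sigma\to\C\cup\{\infty\}$ with $z(p_1)=0$, $z(p_2)=\infty$, and $P=\{p_1,p_2\}$. We set $M^*=M\setminus P$ and
$$
J_{k,\delta}(\nu)=\sup_{x_1,\dots,x_k\in M^*}\nu\Big(\bigcup_{l=1}^kB_{\delta\,d(x_l,P)}(x_l)\Big),
\qquad
F_k(\nu)=\Big(\int e^{i\theta}d\nu,\dots,\int e^{ik\theta}d\nu\Big)\in\C^k .
$$
Distances and balls are here those of $\R^2$ or of $(\Sigma,g)$. Our aim is to give a simple proof of the next two results.

\begin{thm}\label{t:ineq}
Assume (D) or (S). Let $k\geq1$ be an integer and let $\e,\delta,\tau>0$. There is a constant $C$ such that
\begin{equation}\label{eq:ineq}
\log\int_M\tilde h\,e^{2u}dV\leq\frac{1+\e}{4\pi\min\{1+k,1+\alpha\}}\int_M|\n u|^2dV+C
\end{equation}
for every $u\in X$ which satisfies either $J_{k,\delta}(\nu_u)\leq1-\tau$ or $F_k(\nu_u)=0$.
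\end{thm}

\begin{thm}\label{t:ex}
Problem \eqref{eq:dir} with $m\geq1$, and problem \eqref{eq:main} on a topological sphere with $m\geq2$, are solvable whenever
\begin{equation}\label{eq:range}
\rho\in\big(0,\,4\pi\min_j\{1+\alpha_j\}\big)\setminus4\pi\N .
\end{equation}
More generally, they are solvable for $\rho\in(0,4\pi(1+\alpha))\setminus\Lambda$, where
$$
\Lambda=\Big\{4\pi n+4\pi\sum_{j\in S}(1+\alpha_j)\ :\ n\in\N\cup\{0\},\ S\subseteq\{1,\dots,m\}\Big\}.
$$
\end{thm}

\begin{rem}
(a) Theorem \ref{t:ineq} contains Propositions 4.1 and 5.3 of \cite{bm}, and the vanishing moments criterion of Corollary 4.6 there. The constant depends on $M,\tilde h,k,\e,\delta,\tau$. The dependence on $\delta$, left implicit in \cite{bm}, is unavoidable, because $J_{k,\delta}(\nu_u)\to0$ as $\delta\to0$ for each fixed $u$.

(b) The first assertion of Theorem \ref{t:ex} consists of Theorems 1.1 and 1.2 of \cite{bm}, where the upper bound in \eqref{eq:range} is also shown to be sharp. It follows from the second assertion, since below that bound $\Lambda$ contains only multiples of $4\pi$.
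\end{rem}

\noindent The proof of \eqref{eq:ineq} in \cite{bm} starts from a concentration/vanishing alternative for $\nu_u$ on the cylinder with coordinates $(t,\theta)$. Each of the two cases is then handled by selecting annuli of small energy, modifying $u$ harmonically and applying the two-scale estimate of \cite{mr}. The existence part uses in addition an embedding of the barycenters of $S^1$ into $\C^k$, obtained from degree computations for Vandermonde-type systems, and a retraction onto its image.

Solvability in the range \eqref{eq:range} can nowadays also be read off the degree formula of Chen and Lin \cite{chlin}, which rests on sharp asymptotics of bubbling solutions and a finite-dimensional reduction. For domains, that formula was recently rederived and extended to the $N$-Laplacian by Ahmedou, Hu, Wang and Zhang \cite{ahwz}. They use the relation between the degree and the topology of sublevels from \cite{atw}, together with comparisons on perforated domains. We do not use these formulas.

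\medskip

\noindent We keep from \cite{bm} the cylindrical picture, the map $F_k$ and the plan of the min-max scheme. The main change is that we decompose the function $u$ instead of analysing the measure $\nu_u$. Write $u=\overline u(t)+v$, where $\overline u$ is the average in $\theta$. The Dirichlet energies of the two terms add up, and each term accounts for one entry of $\min\{1+k,1+\alpha\}$.

The average is estimated by the Cauchy--Schwarz inequality, as for radial functions. This gives the factor $1+\alpha$, up to $\e$, and leaves a weight which is integrable on the cylinder. The remainder is controlled in $H^1$ of the whole cylinder, by Wirtinger's inequality. Away from $k$ points, no small disc carries more than a fraction $\frac1{k+1}$ of its energy, so the ordinary Moser--Trudinger inequality gives the factor $1+k$ on each such disc. The leftover weight allows us to sum over the discs, and no separate treatment of vanishing is needed. Counting the points where the energy is large is an idea from the compact setting; the form closest to ours is that of Chang and Hang \cite[Section 2]{ch}, who also apply it to moment constraints.

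For the existence part we parametrize the min-max class by the convex set of all moment vectors. By an old observation of Carath\'eodory \cite{car}, its boundary points correspond to measures with at most $k$ atoms. The only degree to be computed is then that of the identity.

Besides textbook material, we quote two results, both of which are also quoted in \cite{bm}: Moser's inequality on a disc and, for Theorem \ref{t:ex} only, the compactness of solutions for $\rho\notin\Lambda$. They are recalled in Section \ref{s:pr}. Section \ref{s:mom} contains two lemmas on moments. Theorems \ref{t:ineq} and \ref{t:ex} are proved in Sections \ref{s:im} and \ref{s:ex}.

\section{Notation and preliminaries}\label{s:pr}

\noindent The letters $C,c$ stand for positive constants which may change from line to line and never depend on $u$.

Through $(t,\theta)$ we regard $M^*$ as a subset of the flat cylinder $\Cyl=\R\times S^1$. We write $D_r(y)$ for the open discs of $\Cyl$; for $r\leq1$ they are isometric to Euclidean ones. Integrals over subsets of $\Cyl$ are taken with respect to $dt\,d\theta$ unless another measure is shown. Define $W$ by $\tilde h\,dV=W\,dt\,d\theta$, and in case (D) extend $W$ and the elements of $X$ by zero to $\Cyl$.

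The original metric is comparable to $d(\cdot,P)^2(dt^2+d\theta^2)$. In case (D) we have $d(\cdot,P)=e^t$, with $t$ bounded above on $\Omega$, and in case (S) $d(\cdot,P)$ is comparable to $e^{-|t|}$. Since $\tilde h\leq C\,d(\cdot,P)^{2\alpha}$, it follows that
\begin{equation}\label{eq:W}
0\leq W\leq Ce^{-2(1+\alpha)|t|}\quad\hbox{ on }\Cyl,
\end{equation}
and that, for some fixed $C_0$,
\begin{equation}\label{eq:balls}
D_r(y)\subseteq B_{C_0r\,d(y,P)}(y)\qquad\hbox{ for }y\in M^*,\ 0<r\leq1 .
\end{equation}
By conformal invariance, $\|u\|^2=\int_\Cyl|\n u|^2$ for $u\in X$.

\subsection{The Moser--Trudinger inequality}

Moser's theorem \cite{moser} gives, for a disc $D\subset\R^2$,
\begin{equation}\label{eq:mt}
\log\int_De^{2v}\leq\frac1{4\pi}\int_D|\n v|^2+C_D,\qquad v\in H^1_0(D).
\end{equation}
We use it in the following standard local form.

\begin{lem}\label{l:loc}
Let $D_r\subset D_{2r}$ be concentric Euclidean discs. Then for all $v\in H^1(D_{2r})$
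$$
\log\int_{D_r}e^{2v}\leq\frac1{4\pi}\int_{D_{2r}}|\n v|^2+C_r\|v\|_{H^1(D_{2r})}+C_r .
$$
\end{lem}

\begin{proof}
Write $v=v_0+v_1$ with $v_0\in H^1_0(D_{2r})$ and $v_1$ harmonic, so that $\|\n v_0\|_{L^2}\leq\|\n v\|_{L^2}$. By the mean value property and Poincar\'e's inequality for $v_0$,
$$
\sup_{D_r}|v_1|\leq C_r\|v-v_0\|_{L^2(D_{2r})}\leq C_r\|v\|_{H^1(D_{2r})}.
$$
It remains to apply \eqref{eq:mt} to $v_0$.
\end{proof}

We also recall the usual properties of $L$. It is smooth on $X$, with
$$
L'(u)\phi=2\int\phi\,d\nu_u,\qquad 0\leq L''(u)[\phi,\phi]\leq4\int\phi^2d\nu_u .
$$
For $u$ in a bounded set the density of $\nu_u$ is bounded in $L^2(M)$, by exponential integrability and Jensen's inequality. As $X$ embeds compactly in $L^4(M)$, the functional $L$ is sequentially weakly continuous, and $\n L:X\to X$ is compact and Lipschitz on bounded sets.

\subsection{Compactness of solutions}

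\begin{thm}\label{t:comp}
Let $\rho_n\to\rho\in(0,\infty)\setminus\Lambda$, and let $u_n\in X$ be a critical point of $I_{\rho_n}$. Then $(u_n)$ is bounded in $L^\infty(M)$. Hence, by elliptic estimates, a subsequence converges in $X$ to a critical point of $I_\rho$.
\end{thm}

\noindent This is the quantization theorem of Bartolucci and Tarantello \cite{bt}. For the Dirichlet problem it is combined with the absence of boundary blow-up, see \cite{mw}, \cite{chlin}. A complete proof in that case can also be found in \cite[Proposition 2.1]{ahwz}, with $N=2$.

\section{Moments of probability measures on $S^1$}\label{s:mom}

\noindent Fix $k\geq1$ and set
$$
\delta_k=2^{-k},\qquad\tau_k=2^{-k-1}.
$$
We first check that a measure with vanishing moments cannot be concentrated near $k$ points.

\begin{lem}\label{l:spread}
Let $\nu$ be a probability measure on $\Cyl$ with $F_k(\nu)=0$. Then
$$
\nu\Big(\Cyl\setminus\bigcup_{l=1}^kD_{\delta_k}(y_l)\Big)\geq\tau_k\qquad\hbox{ for all }y_1,\dots,y_k\in\Cyl .
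$$
\end{lem}

\begin{proof}
Let $\theta_l$ be the angle of $y_l$, and let $q=\prod_{l=1}^k(1-e^{i(\theta-\theta_l)})$. This is a polynomial of degree $k$ in $e^{i\theta}$ with constant term $1$, so $\int q\,d\nu=1$. We have $|q|\leq2^{k-1}\delta_k=\frac12$ on the discs, and $|q|\leq2^k$ on the complement $A$ of their union. Hence $1\leq\frac12+2^k\nu(A)$.
\end{proof}

Next let
$$
K=\{F_k(\sigma)\ :\ \sigma\hbox{ is a probability measure on }S^1\}\subset\C^k .
$$
The following lemma is due to Carath\'eodory \cite{car}, see also \cite[Section 5]{sss}. We include its short proof.

\begin{lem}\label{l:car}
The set $K$ is compact and convex, and $0$ is an interior point. For every $w\in\pa K$ there is exactly one probability measure $\sigma_w$ on $S^1$ with $F_k(\sigma_w)=w$. It is supported on at most $k$ points, and $w\mapsto\sigma_w$ is continuous for the weak topology of measures.
\end{lem}

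\begin{proof}
The map $F_k$ is affine and continuous on the weakly compact convex set of probability measures, so $K$ is compact and convex. Every small $w$ is the moment vector of the probability measure $\frac1{2\pi}\big(1+2\,\mathrm{Re}\sum_jw_je^{-ij\theta}\big)d\theta$.

If $w\in\pa K$, a supporting hyperplane at $w$ provides $\xi\in\C^k\setminus\{0\}$ such that
$$
Q(\theta)=\mathrm{Re}\sum_{j=1}^k\xi_j(w_j-e^{ij\theta})\geq0\qquad\hbox{ for all }\theta .
$$
This is a nonconstant trigonometric polynomial of degree at most $k$ whose zeros are all multiple. It therefore has $n\leq k$ distinct zeros $\theta_1,\dots,\theta_n$. If $F_k(\sigma)=w$, then $\int Q\,d\sigma=0$, so $\sigma$ is supported on these points. Its masses $s_l$ are determined by the Vandermonde system $\sum_ls_le^{ij\theta_l}=w_j$, $1\leq j\leq n$. Thus $F_k$ is a continuous bijection from the compact set $F_k^{-1}(\pa K)$ onto $\pa K$, and its inverse is continuous.
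\end{proof}

\section{The improved inequality}\label{s:im}

\noindent Theorem \ref{t:ineq} comes from an estimate which requires no assumption on $u$: the improved constant is always valid once $k$ discs of the cylinder are removed.

\begin{pro}\label{p:key}
Let $k\geq0$ be an integer, $\e>0$ and $\delta\in(0,1]$. There is a constant $C$ with the following property. For every $u\in X$ there exist $y_1,\dots,y_k\in M^*$ such that the set $A=M^*\setminus\bigcup_lD_\delta(y_l)$ satisfies
$$
\log\int_A\tilde h\,e^{2u}dV\leq\frac{1+\e}{4\pi\min\{1+k,1+\alpha\}}\,\|u\|^2+C .
$$
\end{pro}

\begin{proof}
Fix $\beta$ such that
\begin{equation}\label{eq:beta}
\frac{\min\{1+k,1+\alpha\}}{1+\e}<\beta<\min\{1+k,1+\alpha\},
\end{equation}
and define
$$
\overline u(t)=\frac1{2\pi}\int_0^{2\pi}u(t,\theta)\,d\theta,\qquad v=u-\overline u,\qquad
E_0=2\pi\int_\R|\overline u'|^2dt,\qquad E_1=\int_\Cyl|\n v|^2 .
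$$
Both $v$ and $\pa_tv$ have zero mean on almost every circle $\{t\}\times S^1$. Orthogonality and Wirtinger's inequality then give
\begin{equation}\label{eq:split}
E_0+E_1=\|u\|^2,\qquad\quad\int_\Cyl v^2\leq\int_\Cyl|\pa_\theta v|^2\leq E_1 .
\end{equation}

\noindent{\em The average.} The trace inequality on the circle $\{t=0\}$ and Poincar\'e's inequality in $X$ yield $|\overline u(0)|\leq C\|u\|$. Hence, by the Cauchy--Schwarz inequality,
$$
2\overline u(t)\leq C\|u\|+2\sqrt{\frac{|t|E_0}{2\pi}}\leq C\|u\|+2\beta|t|+\frac{E_0}{4\pi\beta}.
$$
Setting $\kappa=2(1+\alpha-\beta)>0$, we deduce from \eqref{eq:W} that
\begin{equation}\label{eq:rad}
We^{2u}\leq C\exp\Big(\frac{E_0}{4\pi\beta}+C\|u\|\Big)\,e^{-\kappa|t|}\,e^{2v}\qquad\hbox{ on }\Cyl .
\end{equation}

\noindent{\em The remainder.} Let $r=\delta/4$, and call a point $y\in M^*$ {\em heavy} if
$$
\int_{D_{2r}(y)}|\n v|^2>\frac{E_1}{k+1}.
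$$
Points at mutual distance at least $\delta$ in $\Cyl$ have disjoint discs $D_{2r}$, so a family of such points which are all heavy has at most $k$ members. Take a maximal family of this kind, and complete it arbitrarily to $k$ points $y_1,\dots,y_k\in M^*$. By maximality, no point of $A$ is heavy. Lemma \ref{l:loc}, \eqref{eq:split} and the inequality $\beta<k+1$ therefore imply
\begin{equation}\label{eq:ang}
\int_{D_r(y)}e^{2v}\leq C\exp\Big(\frac{E_1}{4\pi\beta}+C\|u\|\Big)\qquad\hbox{ for every }y\in A .
\end{equation}

\noindent{\em Summation.} Let $Y$ be a maximal subset of $A$ whose points are at mutual distance at least $r$. The discs $D_r(y)$, $y\in Y$, cover $A$. The number of points of $Y$ in a strip $\{n\leq t<n+1\}$ is bounded in terms of $r$ alone, so
$$
\sum_{y\in Y}\ \sup_{D_r(y)}e^{-\kappa|t|}\leq C .
$$
Integrating \eqref{eq:rad} over these discs and using \eqref{eq:ang}, we obtain
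$$
\log\int_AWe^{2u}\leq\frac{E_0+E_1}{4\pi\beta}+C\|u\|+C=\frac{\|u\|^2}{4\pi\beta}+C\|u\|+C .
$$
By the first inequality in \eqref{eq:beta}, the linear term can be absorbed with Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ineq}]
For the set $A$ of Proposition \ref{p:key} we have
$$
L(u)=\log\int_A\tilde h\,e^{2u}dV-\log\nu_u(A)
$$
as soon as $\nu_u(A)>0$, so it suffices to bound $\nu_u(A)$ from below. If $J_{k,\delta}(\nu_u)\leq1-\tau$, we use the proposition with radius $\min\{1,\delta/C_0\}$, and \eqref{eq:balls} gives $\nu_u(A)\geq\tau$. If $F_k(\nu_u)=0$, we use it with radius $\delta_k$, and Lemma \ref{l:spread} gives $\nu_u(A)\geq\tau_k$.
\end{proof}

\section{Proof of the existence results}\label{s:ex}

\noindent Let $\rho\in(0,4\pi(1+\alpha))\setminus\Lambda$. If $\rho<4\pi$, then $I_\rho$ is coercive by Proposition \ref{p:key} with $k=0$. Being weakly lower semicontinuous, it has a minimizer. Since $\rho\notin4\pi\N$, we may therefore assume that for some integer $k\geq1$
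\begin{equation}\label{eq:k}
4\pi k<\rho<4\pi\min\{1+k,1+\alpha\}.
\end{equation}

\subsection{Test functions}

We superpose bubbles as in \cite{dm}, \cite{bm}, using Moser's truncated logarithms as profiles. Fix $t_0$ so negative that the closure of the band $\mathcal B=\{|t-t_0|<1\}$ lies in $M\setminus\{p_1,\dots,p_m\}$. Then $W\geq c$ on $\mathcal B$. We identify $S^1$ with the circle $\{t=t_0\}$. For $\lambda>1$, $y\in S^1$ and $w\in\pa K$, we set
$$
U_y(x)=2\min\Big\{\log\lambda,\ \log^+\frac{\delta_k}{\mathrm{dist}_\Cyl(x,y)}\Big\},
\qquad
\varphi_w=\frac12\log\int_{S^1}e^{2U_y}\,d\sigma_w(y).
$$
Let $\gamma_\lambda(w)\in X$ be $\varphi_w$ in case (D), and $\varphi_w$ minus its mean over $\Sigma$ in case (S).

\begin{lem}\label{l:test}
The map $\gamma_\lambda:\pa K\to X$ is continuous, and has the following properties.

(a) $\|\gamma_\lambda(w)\|^2\leq8\pi k\log\lambda$ and $L(\gamma_\lambda(w))\geq2\log\lambda-C$, with $C$ independent of $w$ and $\lambda$.

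(b) If $\lambda$ is large, then for every continuous extension $\gamma:K\to X$ of $\gamma_\lambda$ there is $w\in K$ with $F_k(\nu_{\gamma(w)})=0$.
\end{lem}

\begin{proof}
By continuity of translations, $y\mapsto e^{2U_y}-1$ is continuous from the compact set $S^1$ to $H^1_0(\mathcal B)$. Its integral against $\sigma_w$ is then norm-continuous in $w$, by Lemma \ref{l:car}. Since $f\mapsto\frac12\log(1+f)$ is continuous on the nonnegative elements of $H^1_0(\mathcal B)$, the map $\gamma_\lambda$ is continuous.

(a) Choose $y_1,\dots,y_k\in S^1$ among which are all the atoms of $\sigma_w$. At almost every point $\n\varphi_w$ is a convex combination of the $\n U_{y_l}$, so
$$
\int_\Cyl|\n\varphi_w|^2\leq\sum_{l=1}^k\int_\Cyl|\n U_{y_l}|^2=8\pi k\log\lambda .
$$
As $e^{2U_y}=\lambda^4$ on $D_{\delta_k/\lambda}(y)$, we also have
\begin{equation}\label{eq:mass}
\int_\Cyl We^{2\varphi_w}=\int_{S^1}\Big(\int_\Cyl We^{2U_y}\Big)d\sigma_w(y)\geq c\lambda^2 .
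\end{equation}
Finally $0\leq\varphi_w\leq\sum_lU_{y_l}$ and the logarithm is integrable, so the mean subtracted in case (S) is bounded uniformly in $w$ and $\lambda$.

(b) The function $\varphi_w$ vanishes on $A=\Cyl\setminus\bigcup_lD_{\delta_k}(y_l)$. By \eqref{eq:mass}, $\nu_{\gamma_\lambda(w)}(A)\leq C\lambda^{-2}<\tau_k$ for $\lambda$ large, uniformly in $w$. Moreover $\sigma_w(A)=0$. Lemma \ref{l:spread}, applied to the measures $(1-s)\sigma_w+s\,\nu_{\gamma_\lambda(w)}$, shows that
$$
(1-s)\,w+s\,F_k(\nu_{\gamma_\lambda(w)})\neq0\qquad\hbox{ for }w\in\pa K,\ s\in[0,1].
$$
The continuous map $w\mapsto F_k(\nu_{\gamma(w)})$ thus has the same Brouwer degree at $0$ as the identity of $K$, namely $1$. Hence it has a zero.
\end{proof}

\subsection{Proof of Theorem \ref{t:ex}}

It is convenient to work with
$$
\Phi_\mu(u)=\mu\|u\|^2-L(u)=\mu\,I_{1/\mu}(u).
$$
We let $\mu$ range over a compact interval $T$ centred at $1/\rho$, so short that \eqref{eq:k} holds with $1/\mu$ in place of $\rho$ for all $\mu\in T$. By Theorem \ref{t:ineq} with $\e$ small, there is a constant $C_*$ such that
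$$
\Phi_\mu(u)\geq-C_*\qquad\hbox{ whenever }F_k(\nu_u)=0,\ \mu\in T .
$$
By Lemma \ref{l:test} (a), $\Phi_\mu\circ\gamma_\lambda\leq2(4\pi k\mu-1)\log\lambda+C$. We can therefore fix $\lambda$ so large that part (b) of that lemma applies and that $\Phi_\mu\circ\gamma_\lambda\leq-C_*-1$ on $\pa K$ for all $\mu\in T$.

Let $\Gamma$ be the class of continuous extensions $\gamma:K\to X$ of $\gamma_\lambda$. It contains the map $sw\mapsto s\gamma_\lambda(w)$, where $s\in[0,1]$ and $w\in\pa K$. By Lemma \ref{l:test} (b),
\begin{equation}\label{eq:gap}
\mathfrak c(\mu):=\inf_{\gamma\in\Gamma}\max_K\Phi_\mu\circ\gamma\ \geq\ -C_*\ \geq\ 1+\max_{\pa K}\Phi_\mu\circ\gamma_\lambda .
\end{equation}
The next step is Struwe's monotonicity argument \cite{str}, see also \cite{djlw}, which we carry out in full.

\begin{pro}\label{p:ae}
For almost every $\mu\in T$ the functional $\Phi_\mu$ has a critical point.
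\end{pro}

\begin{proof}
The function $\mathfrak c$ is nondecreasing, hence differentiable almost everywhere. Let $\mu$ be an interior point of differentiability, set $R=\mathfrak c'(\mu)+2$, and suppose that $\Phi_\mu$ has no critical point. Since $\n\Phi_\mu=2\mu\,\mathrm{Id}-\n L$ with $\n L$ compact, $\|\n\Phi_\mu\|$ is bounded away from zero on the ball $\{\|u\|^2\leq R\}$. Since $\n\Phi_\mu$ is also Lipschitz on bounded sets, there are $b,s_0>0$ such that
\begin{equation}\label{eq:descent}
\Phi_\mu\big(u-s\n\Phi_\mu(u)\big)\leq\Phi_\mu(u)-bs\qquad\hbox{ for }\|u\|^2\leq R,\ 0\leq s\leq s_0 .
\end{equation}
Take $0<\eta<\min\{1,bs_0/R\}$ so small that $\mu+\eta\in T$ and $\mathfrak c(\mu+\eta)<\mathfrak c(\mu)+(R-1)\eta$. Then some $\gamma\in\Gamma$ satisfies
\begin{equation}\label{eq:almost}
\Phi_\mu(\gamma(w))+\eta\|\gamma(w)\|^2=\Phi_{\mu+\eta}(\gamma(w))\leq\mathfrak c(\mu)+(R-1)\eta\qquad\hbox{ for all }w\in K .
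\end{equation}
Let $\zeta(w)=\big(\Phi_\mu(\gamma(w))-\mathfrak c(\mu)+\eta\big)^+$. By \eqref{eq:gap} this function vanishes on $\pa K$, so the map
$$
\tilde\gamma(w)=\gamma(w)-\frac{\zeta(w)}b\,\n\Phi_\mu(\gamma(w))
$$
belongs to $\Gamma$. Where $\zeta>0$, \eqref{eq:almost} reads $\zeta+\eta\|\gamma\|^2\leq R\eta$, whence $\|\gamma\|^2\leq R$ and $\zeta/b\leq s_0$. Thus \eqref{eq:descent} gives
$$
\Phi_\mu\circ\tilde\gamma\leq\Phi_\mu\circ\gamma-\zeta\leq\mathfrak c(\mu)-\eta\qquad\hbox{ on }K,
$$
which contradicts the definition of $\mathfrak c(\mu)$.
\end{proof}

\noindent Proposition \ref{p:ae} provides $\rho_n\to\rho$ and critical points $u_n$ of $I_{\rho_n}$. As $\rho\notin\Lambda$, Theorem \ref{t:comp} shows that a subsequence converges to a critical point of $I_\rho$. This solves \eqref{eq:dir} in case (D), and \eqref{eq:reg}, hence \eqref{eq:main}, in case (S). Theorem \ref{t:ex} is proved. \qed

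\begin{thebibliography}{99}

\bibitem{ahwz} Ahmedou M., Hu Z., Wang H., Zhang L., {\em Weighted barycenter sets and singular $N$-mean field equations with arbitrary exponents}, arXiv:2611.38869 (2026).

\bibitem{atw} Ahmedou M., Tang Z., Wang H., {\em Topological degree for singular $N$-mean field equations}, arXiv:2610.20281 (2026).

\bibitem{aubin} Aubin T., {\em Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire}, J. Funct. Anal. 32 (1979), 148--174.

\bibitem{bm} Bartolucci D., Malchiodi A., {\em An improved geometric inequality via vanishing moments, with applications to singular Liouville equations}, Comm. Math. Phys. 322 (2013), 415--452. Statements are numbered as in arXiv:1206.0225.

\bibitem{bt} Bartolucci D., Tarantello G., {\em Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory}, Comm. Math. Phys. 229 (2002), 3--47.

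\bibitem{car} Carath\'eodory C., {\em \"Uber den Variabilit\"atsbereich der Fourier'schen Konstanten von positiven harmonischen Funktionen}, Rend. Circ. Mat. Palermo 32 (1911), 193--217.

\bibitem{ch} Chang S.Y.A., Hang F., {\em Improved Moser--Trudinger--Onofri inequality under constraints}, Comm. Pure Appl. Math. 75 (2022), 197--220; arXiv:1909.00431.

\bibitem{chlin} Chen C.C., Lin C.S., {\em Mean field equation of Liouville type with singular data: topological degree}, Comm. Pure Appl. Math. 68 (2015), 887--947.

\bibitem{cl} Chen W., Li C., {\em Prescribing Gaussian curvatures on surfaces with conical singularities}, J. Geom. Anal. 1 (1991), 359--372.

\bibitem{djlw} Ding W., Jost J., Li J., Wang G., {\em Existence results for mean field equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 653--666.

\bibitem{dm} Djadli Z., Malchiodi A., {\em Existence of conformal metrics with constant $Q$-curvature}, Ann. of Math. 168 (2008), 813--858.

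\bibitem{det} Dolbeault J., Esteban M.J., Tarantello G., {\em The role of Onofri type inequalities in the symmetry properties of extremals for Caffarelli--Kohn--Nirenberg inequalities, in two space dimensions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 7 (2008), 313--341.

\bibitem{mw} Ma L., Wei J., {\em Convergence for a Liouville equation}, Comment. Math. Helv. 76 (2001), 506--514.

\bibitem{mr} Malchiodi A., Ruiz D., {\em New improved Moser--Trudinger inequalities and singular Liouville equations on compact surfaces}, Geom. Funct. Anal. 21 (2011), 1196--1217.

\bibitem{moser} Moser J., {\em A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{sss} Sanyal R., Sottile F., Sturmfels B., {\em Orbitopes}, Mathematika 57 (2011), 275--314.

\bibitem{str} Struwe M., {\em The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

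\bibitem{tro} Troyanov M., {\em Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. 324 (1991), 793--821.

\end{thebibliography}

\end{document}
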